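# The classical master equation for arbitrary local Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every local Lagrangian, in any dimension and with any finite set of bosonic and fermionic fields, has a Batalin–Vilkovisky (BV) action satisfying the axiom of Felder and Kazhdan. The action is unique up to stable equivalence, and its cohomology is canonical and bounded below. No regularity or finiteness assumption on the field equations is made. For the spinning particle in an arbitrary metric, the canonical cohomology is nonzero in every degree ≥ 2. We also disprove the conjecture of Felder and Kazhdan that BRST cohomology is Lie–Rinehart cohomology.

## 1. Introduction

Getzler [G1, G2] found that the usual BV action of the spinning particle has cohomology in every negative degree, and asked whether our understanding of the BV formalism is incomplete. That action violates the axiom of Felder and Kazhdan [FK] that the Koszul–Tate complex be a resolution. We call solutions of the master equation satisfying this axiom *proper*. The underlying question is whether every local Lagrangian determines a proper solution.

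**Previous results.**

- For local field theories, existence and uniqueness are known under regularity conditions on the field equations and their Noether identities [FH, H, BBH]. The spinning particle fails these conditions. The treatments in [BGMS, P] impose finiteness conditions on the Noether identities. Koszul–Tate resolutions, without a master action, are constructed in general in [DPP].
- Felder and Kazhdan [FK] proved existence and uniqueness without regularity for a function on a smooth affine variety, that is, in spacetime dimension 0. They named local field theory as an open direction. They also conjectured that their BRST cohomology is the cohomology of a Lie–Rinehart algebra attached to the critical locus, and proved this in degrees 0 and 1. For the Hamiltonian analogue of the existence theorem, see [St].
- Boffo and Cederwall [BC] removed the negative-degree classes of the flat spinning particle by adding an infinite tower of ghosts, which they partly determined. Getzler [G3] showed that Moyal quantization also removes these classes.

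**New results.** Let $L$ be any local Lagrangian in $n\ge0$ independent variables, and let $J$ be the algebra of local functions modulo the Euler–Lagrange equations and their derivatives. Section 2 defines BV extensions of $L$ with an arbitrary set of ghosts, their complexes $A$ of local functions and $F$ of local functionals, and stable equivalence.

**Theorem A.**

1. $L$ has a proper BV extension. More generally, every BV extension of $L$ is contained in a proper one.
2. Any two proper extensions are stably equivalent.
3. All stable equivalences between two given proper extensions induce the same isomorphisms on $H(A)$ and $H(F)$.

Thus the graded algebra $H(A)$ and the shifted Lie algebra $H(F)$ are canonically determined by $L$.

**Theorem B.** For a proper extension, $H^g(A)=0$ for $g<0$ and $H^g(F)=0$ for $g<-n-1$. Also $H^{-n-1}(F)=0$, provided that no nonzero constant vanishes in $J$.

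The proof in [FK] uses finitely many ghosts in each degree. In field theory this is impossible.

**Theorem C.** Over the algebra of differential polynomials, every proper extension of $L=p\dot q+\frac12qu^2$ has infinitely many ghosts of ghost number 1.

**Theorem D.** Consider the spinning particle on a target of dimension $D\ge1$ with ring of functions $\mathcal O$, any pseudo-Riemannian metric, and zero magnetic field. For every $g\ge2$, the canonical groups $H^g(A)$ and $H^g(F)$ contain $\mathcal O\otimes\operatorname{Sym}^{g-2}(k^D)$, and every proper extension has a ghost of ghost number $g$.

So no finite modification of Getzler's action is proper, and every proper one has cohomology unbounded above.

**Theorem E.** The conjecture of Felder and Kazhdan is false. For the function $x^2y$ on the affine plane, the BRST cohomology is nonzero in some degree $\ge7$, while the Lie–Rinehart cohomology vanishes in all degrees $\ge5$.

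The proof of Theorem A builds on homological perturbation [FH], Henneaux's locality argument [H], and stabilization of Tate resolutions [FK]. The additional ingredients are a completion in which the antibracket survives infinitely many ghosts of the same degree, and a gluing theorem for solutions.

## 2. The completed BV algebra

Let $k$ be a field of characteristic zero. Fix independent variables $t^1,\dots,t^n$ and finitely many even or odd fields $\phi^i$. Let $A_0$ be an algebra of functions, each depending on $t$ and finitely many jets $\partial^\nu\phi^i$, which contains the polynomials in the jets and is closed under partial derivatives. Polynomial, analytic and smooth functions are all allowed. A *Lagrangian* is an even element $L\in A_0$. A *constant* is an element killed by all total derivatives $\partial_\mu$.

### Ghosts

A *label set* $\mathcal I$ is any set in which each element $\alpha$ has a degree $|\alpha|\ge1$ and a parity. To $\alpha$ we attach a ghost $c^\alpha$ of ghost number $|\alpha|$, and an antifield $z_\alpha$ of ghost number $-|\alpha|-1$ and opposite parity. The antifields $\phi_i^+$ have ghost number $-1$. Put
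$$R=A_0[\partial^\nu\phi_i^+,\ \partial^\nu z_\alpha].$$
The *antifield number* on $R$ is minus the ghost number.

For a finitely supported $m:\mathcal I\to\mathbb N$, let $P_m$ be the span of the monomials in the $\partial^\nu c^\alpha$ having $m(\alpha)$ factors with label $\alpha$. The *weight* and *level* of $m$ are
$$w(m)=\sum_\alpha m(\alpha),\qquad \ell(m)=\sum_\alpha m(\alpha)|\alpha|.$$
Set $A_m=R\otimes P_m$ and $F_m=A_m/\sum_\mu\partial_\mu A_m$. In ghost number $g$, define
$$A^g=\prod_mA_m^g,\qquad F^g=\prod_mF_m^g,$$
with the product of the discrete topologies. Each component is an ordinary local expression, and $A_m^g$ has antifield number $\ell(m)-g$. For $n=0$ and finitely many labels in each degree, this is the completion used in [FK].

A functional $f$ with finitely many nonzero components has a Hamiltonian vector field
$$X_f=\sum_{\Phi,\nu}\left(\pm\,\partial^\nu\frac{\delta f}{\delta\Phi}\,\frac{\partial}{\partial(\partial^\nu\Phi^+)}\ \pm\ \partial^\nu\frac{\delta f}{\delta\Phi^+}\,\frac{\partial}{\partial(\partial^\nu\Phi)}\right),$$
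where $(\Phi,\Phi^+)$ runs over the pairs $(\phi^i,\phi_i^+)$ and $(c^\alpha,z_\alpha)$, with the usual signs. We use the standard facts that $\{f,\int a\}=\int X_fa$ is an odd Lie bracket of ghost number 1, and that $X_{\{f,f'\}}=[X_f,X_{f'}]$. For $r\in R$, we write $c^\alpha\cdot r$ for $\pm\int c^\alpha r$, with the sign chosen so that its vector field sends $z_\alpha$ to $r$.

**Lemma 2.1.** The product, the action $(f,a)\mapsto X_fa$ and the bracket extend to jointly continuous operations on $A$ and $F$, satisfying the same identities.

*Proof.* Each $m$ has finitely many decompositions $m'+m''$, which settles the product.

Consider the $m$-component of $X_fa$. In every term, one of $f,a$ is differentiated with respect to a variable that is not a ghost. That factor comes from a component $m'\le m$. There are finitely many such components, and they involve only finitely many $z_\alpha$. The other factor comes from a component $m''\le m$, or from $m''+\alpha$ for one of these $\alpha$. So the $m$-component is a finite sum and is locally constant in $(f,a)$. The identities extend by density. ∎

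For $\mathcal J\subset\mathcal I$, let $I_{\mathcal J}$, in $A$ or in $F$, be the product of the components containing a ghost with label in $\mathcal J$. Put $I=I_{\mathcal I}$.

**Lemma 2.2.** Suppose one of $f,a$ lies in $I_{\mathcal J}$, and the other either lies in $I_{\mathcal J}$ or involves no $z_\alpha$ with $\alpha\in\mathcal J$. Then $X_fa\in I_{\mathcal J}$.

*Proof.* A term of $X_fa$ loses at most one ghost. It loses $c^\alpha$ from one factor only if the other contains $z_\alpha$. ∎

### Extensions

A *BV extension* of $L$ is a label set together with an even $S\in F^0$ such that $\{S,S\}=0$ and the weight-zero part of $S$ is $\int L$.

The differential $s=X_S$ preserves $I$, so it induces the Koszul–Tate differential $\delta$ on $R=A/I$. If the weight-one part of $S$ is $\sum c^\alpha\cdot r_\alpha$, then
$$\delta\phi_i^+=\pm\,\delta L/\delta\phi^i,\qquad \delta z_\alpha=r_\alpha,\qquad H^0(R)=J.$$
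The extension is *proper* if $H^g(R)=0$ for $g<0$.

An extension $(\mathcal I,S)$ is *contained* in $(\mathcal I',S')$ if $\mathcal I\subset\mathcal I'$ and $S'-S\in I_{\mathcal I'\setminus\mathcal I}$.

A *stabilization* adds any set of pairs of labels $(\alpha,\hat\alpha)$ of opposite parities with $|\hat\alpha|=|\alpha|+1$, and adds $\sum c^{\hat\alpha}\cdot z_\alpha$ to $S$. Let $\kappa$ be the evolutionary vector field sending $z_\alpha\mapsto z_{\hat\alpha}$ and $c^{\hat\alpha}\mapsto\pm c^\alpha$, and killing the other variables. With suitable signs,
$$[s,\kappa]=E,\tag{1}$$
where $E$ counts the new variables and their jets. The operator $E$ is diagonalizable on each component, and its kernel is the old complex. Hence stabilization preserves properness, and the inclusion induces isomorphisms on $H(A)$ and $H(F)$.

### Canonical transformations

Call an odd $h\in F^{-1}$ *admissible* if either

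- (a) $h$ has weight $\ge2$, or
- (b) $h=\sum_{\alpha\in\mathcal J}c^\alpha\cdot f_\alpha$, where the $f_\alpha\in R$ involve no $z_\beta$ with $\beta\in\mathcal J$.

**Lemma 2.3.** For admissible $h$, the series $e^{X_h}$ converges to a continuous automorphism preserving products, total derivatives and brackets. The same holds for $\lim_N e^{X_{h_N}}\cdots e^{X_{h_1}}$ if the lowest level of $h_N$ tends to infinity.

*Proof.* In case (a), $X_h$ raises weight.

In case (b), write $X_h=X'+X''$, where $X'$ is the vector field $z_\alpha\mapsto f_\alpha$. Then $X'$ preserves each $A_m$ and is locally nilpotent on it. The operator $X''$ is continuous and increases the number of ghosts with labels in $\mathcal J$. A word in $X',X''$ contributing to the $m$-component therefore contains $X''$ at most $w(m)$ times, so only a fixed finite set of components matters. By local nilpotence, only finitely many words contribute on a given element. This proves convergence and continuity. The algebraic properties follow from Lemma 2.1.

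For infinite products, we make two observations. A monomial of $h$ containing $z_\alpha$ has level $\ge|\alpha|$, so $X_h$ never lowers level. A monomial of $A^g$ containing $z_\alpha$ has level $\ge g+|\alpha|+1$, so if $h$ has level $\ge\ell$, then $X_hA^g$ has level $\ge\ell+\min(0,g+1)$. Hence the partial products and their inverses converge uniformly in the level filtration. ∎

A *canonical transformation* is a finite composite of these automorphisms and their inverses. It preserves the weight filtration and takes proper extensions of $L$ to proper extensions of $L$.

It is *relative to* $\mathcal I_0$ if all its Hamiltonians lie in $I_{\mathcal I\setminus\mathcal I_0}$. By Lemma 2.2 it then preserves this ideal, and modulo this ideal it fixes the algebra with label set $\mathcal I_0$.

A *stable equivalence* is a finite chain of relabellings, canonical transformations, stabilizations and inverse stabilizations.

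## 3. Proof of Theorem A

**Lemma 3.1.** Let $M=\prod_mM_m$ be a complex whose differential is $\delta$ plus terms raising level, where $\delta$ acts componentwise. If $H^g(M_m,\delta)=0$ for all $m$, then $H^g(M)=0$.

*Proof.* The lowest-level part of a cocycle is $\delta$-closed, hence $\delta$-exact. Subtract the corresponding coboundary and repeat. The corrections converge because their levels increase. ∎

Suppose $\delta$ is a differential on $R$ that commutes with total derivatives, kills $A_0$, has the values above on $\phi_i^+$, and makes $R$ a resolution of $J$. Let it act on $F_m$ through $R$.

**Lemma 3.2.** For $m\ne0$, the cohomology of $(F_m,\delta)$ is concentrated in ghost number $\ell(m)$.

*Proof.* Let $\mathcal D=k[\partial_1,\dots,\partial_n]$. By symmetrization, $P_m$ is a direct summand of $\mathcal D^{\otimes w(m)}$, on which each $\partial_\mu$ acts by the Leibniz rule. A linear change of variables shows that this is a free module $\mathcal D\otimes V$. Integration by parts identifies $R\otimes\mathcal D\otimes V$ modulo total derivatives with $R\otimes V$. So $F_m$ is a direct summand of a direct sum of copies of $R$. ∎

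Put $r_\alpha=\delta z_\alpha$ and $S^{[1]}=\int L+\sum c^\alpha\cdot r_\alpha$. The operator $\{S^{[1]},-\}$ does not lower weight. Let $d$ be its weight-preserving part. Adding terms of weight $\ge2$ to $S^{[1]}$ does not change $d$.

The weight-zero part of $\{S^{[1]},S^{[1]}\}$ vanishes by ghost number. Its weight-one part is $2\sum c^\alpha\cdot\delta^2z_\alpha=0$, as one sees by applying its vector field to $z_\alpha$ modulo $I$. So it has weight $\ge2$, and $d^2=0$.

Moreover $d=\delta+d'$, where $d'$ replaces $c^\alpha$ by ghosts $c^\beta$ for which $r_\beta$ involves $z_\alpha$. This forces $|\beta|>|\alpha|$. Since $\ell(m)\ge w(m)$, Lemmas 3.1 and 3.2 give the following.

**Lemma 3.3.** Any $d$-stable product of components $F_m$ of weight $w\ge1$ has no $d$-cohomology in ghost numbers $<w$.

### Existence

**Proposition 3.4 (gluing).** Let $(\mathcal I_a,S_a)$ be a nonempty finite family of extensions of $L$. Assume that the $m$-components of $S_a$ and $S_b$ agree whenever $m$ is supported in $\mathcal I_a\cap\mathcal I_b$. Then some proper extension contains them all.

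*Proof.* The differentials agree on common generators, so they define $\delta$ for the label set $\bigcup\mathcal I_a$. Following Tate [T], for $j=1,2,\dots$ in turn, adjoin labels of degree $j$ whose $\delta z_\alpha$ run over cycles spanning the cohomology in ghost number $-j$. This gives a label set $\mathcal I$ for which $R$ is a resolution.

Let $S'$ be the sum of the components of the $S_a$, each counted once, and of $c^\alpha\cdot r_\alpha$ for the new labels. Put $\mathfrak a=\bigcap_aI_{\mathcal I\setminus\mathcal I_a}$. We have $S'\in S_a+I_{\mathcal I\setminus\mathcal I_a}$ for each $a$. By Lemma 2.2, $\{S',S'\}\in\mathfrak a$, and $\{S',-\}$ and $d$ preserve $\mathfrak a$. This remains true after adding elements of $\mathfrak a$ of weight $\ge2$ to $S'$.

Suppose the lowest term $o$ of $\{S',S'\}$ has weight $w\ge2$. The Jacobi identity gives $do=0$. As $o$ has ghost number 1, Lemma 3.3 gives $o=-2\,du$ with $u\in\mathfrak a$ even of weight $w$. Since $\{u,u\}$ has weight $\ge2w-1$, the bracket $\{S'+u,S'+u\}$ has weight $>w$. Iterating gives the required solution. ∎

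Applied to a single extension, for instance $(\emptyset,\int L)$, this proves A(1).

### Uniqueness

**Proposition 3.5.** Let two proper extensions $Y,Y'$ contain an extension with label set $\mathcal I_0$. After stabilizing both and renaming labels outside $\mathcal I_0$, they are related by a canonical transformation relative to $\mathcal I_0$.

*Proof. Step 1: matching the differentials $\delta$.* Suppose the labels of degree $<j$ have been identified, with $r_\alpha=r'_\alpha$. Then $R$ and $R'$ agree in antifield numbers $\le j$. Let $\mathcal J,\mathcal J'$ be the labels of degree $j$ outside $\mathcal I_0$ in $Y,Y'$.

For $\beta\in\mathcal J'$, the element $r'_\beta$ is a cycle of $R$ of antifield number $j\ge1$. So $r'_\beta=\delta f_\beta$ for some $f_\beta\in R$. Stabilize $Y$ by a pair $(\beta,\hat\beta)$ for each $\beta\in\mathcal J'$, and apply $e^{-X_h}$ with $h=\sum c^\beta\cdot f_\beta$. This $h$ is admissible of type (b).

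On $R$, the transformation sends $z_\beta$ to $z_\beta-f_\beta$ and fixes the other generators. The conjugated differential therefore sends $z_\beta$ to $r'_\beta$, and is unchanged on the old generators. Perform the symmetric operation on $Y'$. The two extensions now have the same labels and the same $r_\alpha$ in degree $j$.

Continue for all $j$. A Hamiltonian does not involve pairs added at later stages, so all the stabilizations may be done first. The Hamiltonians at stage $j$ have level $j$, so their product converges by Lemma 2.3.

*Step 2: matching higher weights.* Now $S'-S$ lies in $\mathfrak a=I_{\mathcal I\setminus\mathcal I_0}$, and its lowest term $v$ has weight $w\ge2$. Subtracting the two master equations gives $dv=0$. By Lemma 3.3, $v=du$ with $u\in\mathfrak a$ odd, of weight $w$ and ghost number $-1$. Then
$$e^{-X_u}S=S+du+(\text{weight}>w),$$
which agrees with $S'$ through weight $w$. Iterate, and use Lemma 2.3 again. ∎

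Taking $\mathcal I_0=\emptyset$ proves A(2).

### Canonicity

We write the argument for $A$; it is identical for $F$. Let $X\subset Y$ be proper extensions, and let $\mathfrak a$ be the closed ideal of the ghosts of $Y$ not in $X$. By Lemma 2.2 there are chain maps
$$A_X\longrightarrow A_Y/\mathfrak a\longleftarrow A_Y.\tag{2}$$

*Both maps are quasi-isomorphisms.* Stabilizing $Y$ changes the diagram by a quasi-isomorphism, because the homotopy in (1) preserves $\mathfrak a$. A canonical transformation relative to $X$ changes it by an isomorphism that is the identity on $A_X$. By Proposition 3.5, these operations connect $Y$ to $X$, for which the claim is trivial.

So (2) defines an isomorphism $\iota_{XY}:H(A_X)\to H(A_Y)$. For a stabilization it is induced by the inclusion. For $X\subset Y\subset Z$ we have $\iota_{YZ}\iota_{XY}=\iota_{XZ}$, as one sees by mapping to $A_Z$ modulo all ghosts not in $X$.

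Fix a proper extension $V$, with labels disjoint from all others under discussion. Given a proper $X$, use Proposition 3.4 to choose a proper $Z$ containing $X$ and $V$, and put
$$j_X=\iota_{VZ}^{-1}\iota_{XZ}:H(A_X)\to H(A_V).$$

*This map does not depend on $Z$.* Choose another disjoint proper extension $V'$, and proper extensions $Z'\supset X,V'$ and $Z''\supset V',V$, with all additional labels distinct. Proposition 3.4 gives a proper extension containing $Z$, $Z'$ and $Z''$. Transitivity of $\iota$ then gives
$$j_X=\iota_{VZ''}^{-1}\,\iota_{V'Z''}\,\iota_{V'Z'}^{-1}\,\iota_{XZ'},$$
and the right side does not involve $Z$.

It remains to show that $j_{X'}\Phi_*=j_X$ for each elementary equivalence $\Phi:X\to X'$. For a relabelling this is clear. For a stabilization, use one $Z$ containing $X'$ and $V$.

For a canonical transformation, the same Hamiltonians define a canonical transformation $\tilde\Phi:Z\to\tilde Z$ relative to $V$. By Lemma 2.2, $\tilde\Phi$ also preserves the ideal of the ghosts not in $X$. Hence $\tilde Z$ contains $X'$ and $V$, and
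$$\tilde\Phi_*\iota_{XZ}=\iota_{X'\tilde Z}\Phi_*,\qquad \tilde\Phi_*\iota_{VZ}=\iota_{V\tilde Z}.$$
Thus $j_{X'}\Phi_*=j_X$ in this case too.

Every stable equivalence from $X$ to $X'$ therefore induces $j_{X'}^{-1}j_X$. This proves A(3). ∎

*Remark.* The same proof gives Theorem A for a Lagrangian on the jets of a super fibre bundle over a smooth manifold $M$. Take the $z_\alpha$ to be scalar fields and the $c^\alpha$ to be densities. In Lemma 3.2, $F_m$ becomes a summand of $R\otimes\mathrm{Diff}^{\otimes(w-1)}$. Here the tensor products are over $C^\infty(M)$, over which the module $\mathrm{Diff}$ of scalar differential operators is projective.

## 4. Proof of Theorem B

A monomial of $S$ containing $z_\alpha$ has level $>|\alpha|$. It follows that $s-\delta$ raises level.

Let $\bar A=\prod_mJ\otimes P_m$, taken degree by degree, and let $\mathfrak n$ be the kernel of $A\to\bar A$. By ghost number, every term of $sz_\alpha$ and of $s\phi_i^+-\delta\phi_i^+$ contains an antifield. So $\mathfrak n$ is the closed ideal generated by the jets of the antifields and their images under $s$. It is therefore $s$-stable, and it is acyclic by properness and Lemma 3.1. Thus
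$$H(A)=H(\bar A).\tag{3}$$
The complex $\bar A$ vanishes in negative ghost number. This proves the assertion about $A$, and the whole theorem when $n=0$.

Let $n\ge1$. By Lemmas 3.1 and 3.2, the subcomplex $I\subset F$ has no cohomology in ghost numbers $\le0$. Hence
$$H^{-j}(F)=H^{-j}(k\otimes_{\mathcal D}R)\qquad(j\ge1).$$
The symmetrization argument of Lemma 3.2, applied to the antifields, shows that $R/A_0$ is a complex of projective $\mathcal D$-modules. For a $\mathcal D$-module $M$, the group $\operatorname{Tor}_j^{\mathcal D}(k,M)$ is the horizontal de Rham cohomology $H_h^{n-j}(M)$. The sequence $0\to A_0\to R\to R/A_0\to0$ therefore gives, for $j\ge2$, an exact sequence
$$H_h^{n-j}(A_0)\to H_h^{n-j}(J)\to H^{-j}(F)\to H_h^{n-j+1}(A_0)\to H_h^{n-j+1}(J).$$
Horizontal cohomology vanishes in negative degrees, and $H_h^0(A_0)$ consists of the constants. The theorem follows. ∎

This sequence extends the description of negative-degree BV cohomology by conservation laws [BBH] to all Lagrangians.

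## 5. Proof of Theorem C

The Euler–Lagrange expressions are $\dot q$, $\ \frac12u^2-\dot p$ and $qu$. Let $K$ be the complex $R$ for the empty label set, graded by antifield number. In any proper extension, the classes $r_\alpha$ with $|\alpha|=1$ generate $H_1(K)$ under total differentiation and multiplication by $A_0$.

The first two expressions and their derivatives are part of a system of polynomial generators of $A_0$. Cancelling them against their antifields gives a quasi-isomorphism
$$K\to k[p,q,u_0,u_1,\dots][e_0,e_1,\dots],\qquad \delta e_i=qu_i,$$
where $u_i=\partial^iu$, $e_i=\pm\partial^iu^+$, $\partial q=0$ and $\partial p=\frac12u_0^2$.

The 1-cycles on the right are those of the Koszul complex of the variables $u_i$. They are generated by $n_{ij}=u_ie_j-u_je_i$, and the boundaries are $q$ times the cycles.

Set $p=q=0$ and take the part linear in the $u_i$. This maps $H_1(K)$ onto $N=\operatorname{span}_k\{n_{ij}\}$. The map commutes with $\partial$, and it turns multiplication by an element of $A_0$ into multiplication by its constant term.

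Finitely many labels of degree 1 would therefore make $N$ a finitely generated $k[\partial]$-module. This is impossible, since its graded pieces $i+j=\text{const}$ have unbounded dimension. ∎

## 6. Proof of Theorem D

We use the notation of [G2], with $k=\mathbb R$ or $\mathbb C$. Let $B=\mathcal O[p_a,\theta^a]$, with Darboux coordinates $x^\mu$, $\theta^a$ and $P_\mu=\omega_\mu^ap_a-\frac12\omega_{\mu ab}\theta^a\theta^b$. Put
$$Q=p_a\theta^a,\qquad H=\eta^{ab}p_ap_b,\qquad C=B/(Q,H).$$
The Lagrangian is
$$L=P_\mu\partial x^\mu-\tfrac12\eta_{ab}\theta^a\partial\theta^b-\tfrac12eH+\psi Q.$$

Let $\iota=\eta^{ab}p_a\,\partial/\partial\theta^b$. By [G2, §4], $\{Q,-\}$ is $\pm\iota$ plus an operator that preserves $p$-degree and raises $\theta$-degree by one. Its square is a nonzero multiple of $\{H,-\}$. Give $x,\theta,p$ the *scaling degrees* $0,1,2$. The Poisson bracket then has scaling degree $-2$.

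### A proper extension

As in [BC], we resolve the constraints and apply the AKSZ construction.

Take the minimal Tate resolution of $k[p,\theta]/(Q,H)$ over $k[p,\theta]$, bigraded by degree in $p$ and $\theta$. Tensor it with $\mathcal O$ to get a resolution $T$ of $C$. It has finitely many generators $y$ in each homological degree $|y|$, and its differential is decomposable. The generators of degree 1 are $\beta$ and $b$, which kill $Q$ and $H$. We call the others *higher*.

Adjoin conjugate ghosts $\chi^y$ of ghost number $|y|$ and scaling degree $2-\deg y$, with $\chi^\beta=\gamma$ and $\chi^b=c$. Complete as in §2 to get a Poisson algebra $\mathfrak B$.

The usual charge $W_0=\frac12Hc+Q\gamma-b\gamma^2$ extends to a solution $W$ of $\{W,W\}=0$ with the following properties: $W$ has ghost number 1 and scaling degree 2, it induces the differential of $T$, and $W-W_0$ lies in the ideal of the higher ghosts. Indeed, the induction in Proposition 3.4 applies. Each obstruction has ghost number 2, has weight $\ge2$, and contains a higher ghost. Its level is thus at least 3, so it has positive homological degree and can be removed.

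Now apply the AKSZ construction [AKSZ; G2, §3]. Each Darboux coordinate $Y$ of $\mathfrak B$ acquires a partner $Y'$ of ghost number one less, and
$$sY=\{W,Y\},\qquad sY'=\pm\partial Y+(\text{terms linear in primed variables, without derivatives}).$$
Up to sign, $c'=e$ and $\gamma'=\psi$. The ghosts are the $\chi^y$ and the higher $(\chi^y)'$. This is a BV extension of $L$.

It is proper. For $Y\in\{x,P,\theta,y\}$, replace the generators $\partial^{i+1}Y$ of $R$ by $\delta\partial^iY'$. This triangular change of variables gives
$$R\cong T\otimes k[\partial^ie,\partial^i\psi]\otimes k[\partial^iY',\delta\partial^iY'],$$
and the last factor is contractible.

The differential $s$ preserves the number of derivatives plus the number of primes. The part where this number is zero is $\mathfrak B$, so $\mathfrak B$ is a direct summand of both $A$ and $F$. As in (3), its cohomology is that of $\bar{\mathfrak B}=C[\chi^y]$.

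### The generators linear in $p$

Let $\Lambda=k[\theta]$ and $\Omega=\theta^1\cdots\theta^D$. Every generator $y$ has positive $p$-degree. Let $U_g$ be the span of those of $p$-degree 1 and homological degree $g$. Before tensoring with $\mathcal O$, the $p$-degree-one part of $T$ is a minimal free resolution over $\Lambda$:
$$\cdots\to\Lambda\otimes U_3\to\Lambda\otimes U_2\to\Lambda\beta\to\bigoplus_a\Lambda p_a.$$
The kernel of the last map is $k\,\Omega\beta$. So the terms with $g\ge2$ form the standard minimal resolution of $k$ over an exterior algebra. Hence
$$U_g^*=k[\zeta_1,\dots,\zeta_D]_{g-2},$$
and the transposed differential is multiplication by $\theta^a\zeta_a$. These symmetric powers were found in [BC] from the partition function. We identify $U_g^*$ with the span of the corresponding ghosts.

**Lemma 6.1.** For $g\ge2$, we have $sU_g^*\subset(p,\theta)\bar{\mathfrak B}$.

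*Proof.* Let $\epsilon$ be scaling degree minus homological degree. Its values on $\theta,p,\beta,b$ are $1,2,2,3$, and its value on $U_g$ is $D+1$. The differential raises $\epsilon$ by one.

We claim that $\epsilon(y)\ge D+1$ for every higher generator, by induction on $|y|$. If $\delta y$ involves a higher generator, decomposability gives $\epsilon(\delta y)\ge D+2$. Otherwise $\delta y$ represents a nonzero class of positive degree in the Koszul complex $k[p,\theta,\beta,b]$. By [G3, §2], that homology is spanned by the classes $\beta^j\Omega$ and classes with leading term $b\beta^{j-1}\Omega$, for $j\ge1$. These also have $\epsilon\ge D+2$. The claim follows.

Suppose $f(x)\chi^{y_1}\cdots\chi^{y_r}$ occurs in $s\chi^u$, with $u\in U_g$. Comparing ghost numbers and scaling degrees gives
$$\sum_i(\epsilon(y_i)-2)=\epsilon(u)-3=D-2.$$
Every summand is nonnegative, and a higher generator contributes at least $D-1$. So only $\gamma$ and $c$ occur. But the terms of $W$ containing only these ghosts form $W_0$, which does not involve $u$. ∎

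### The cohomology classes

Put $\sigma=\iota\Omega$ and $\partial_a=\partial/\partial\theta^a$. From $\theta^a\Omega=0$ we obtain
$$p_a\Omega=Q\,\partial_a\Omega,\quad Q\sigma=H\Omega,\quad \theta^a\sigma=\eta^{ab}p_b\Omega,\quad p_a\sigma=Q\,\partial_a\sigma+H\,\partial_a\Omega.\tag{4}$$
So $(p,\theta)\sigma=0$ in $C$.

For $f\in\mathcal O$, the bracket $\{Q,f\sigma\}$ has $p$-degree 1 and $\theta$-degree $D$, because $\iota\sigma=0$. It vanishes in $C$ by (4), and hence so does $\{H,f\sigma\}$. Thus $s(f\sigma)=0$ in $\bar{\mathfrak B}$. By Lemma 6.1, $\sigma G$ is a cocycle of ghost number $g$ for every $G\in\mathcal O\otimes U_g^*$.

Suppose $\sigma G$ is a coboundary, even modulo terms of weight $\ge2$. Extract the part linear in $U_g^*$ whose coefficients have $p$-degree 1 and $\theta$-degree $D-1$. In a coboundary, this part comes from the transpose of $\delta:U_g\to\Lambda\otimes U_{g-1}$. For $g=2$ it is a multiple of $\Omega$, hence zero by $\theta$-degree. For $g>2$ it is a multiple of $\theta^a\zeta_a$. In both cases
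$$\sigma G\in(\theta^ap_a,\ \theta^a\zeta_a)\subset\mathcal O[p,\theta,\zeta].$$
Set $p=\zeta$ and multiply by $\theta^a\zeta_a$. By (4), this gives $\eta^{ab}\zeta_a\zeta_b\,\Omega\,G=0$, so $G=0$. This proves the first assertion of Theorem D.

We have also shown that $H^g(A/A_{\ge2})\ne0$, where $A_{\ge2}$ is the part of weight $\ge2$. This group is invariant under stable equivalence, since canonical transformations and the homotopy (1) preserve the weight filtration. By the proof of (3), it equals $H^g(\bar A/\bar A_{\ge2})$, which is zero if there is no ghost of ghost number $g$. The second assertion now follows from A(2). ∎

## 7. Proof of Theorem E

Take $n=0$ and $L=x^2y$. Then
$$J=k[x,y]/(x^2,xy)=kx\oplus k[y].$$
The Lie–Rinehart algebra in the conjecture is $(J,\mathfrak g)$, where $\mathfrak g$ consists of the vector fields killing $L$, modulo the trivial ones $v(L)v'-v'(L)v$. The fields killing $L$ are the multiples of $\xi=x\partial_x-2y\partial_y$, and the trivial ones are the multiples of $x\xi$. So $\mathfrak g=(J/x)\,\xi$.

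### Lie–Rinehart cohomology

As $\mathfrak g$ is not projective, the two standard definitions [Ri] need not agree, and we treat both. The complex $\operatorname{Hom}_J(\bigwedge_J\mathfrak g,J)$ vanishes above degree 1, since $\mathfrak g$ is cyclic.

The other definition is $\operatorname{Ext}_U(J,J)$, where $U$ is the enveloping algebra. Here $U$ is the Ore extension $J[\xi]$ modulo the ideal generated by $x\xi$, which is spanned by the $x\xi^i$ with $i\ge1$. So
$$U=U(\mathfrak b)\oplus kx,\qquad \mathfrak b=\langle\xi,y\rangle,\qquad[\xi,y]=-2y.$$
There is an exact sequence of left modules
$$0\to kx\to U\xrightarrow{\ \cdot\xi\ }U\to J\to0.$$
As a left module, $kx$ is the character $k_1$ on which $\xi$ acts by 1 and $x,y$ act by 0. As a right $U(\mathfrak b)$-module, $kx$ is trivial.

We have $H_*(\mathfrak b,k_1)=0$, because $\xi$ acts trivially on homology but has eigenvalues $\pm1$ on the chain complex. Hence $U\otimes^{\mathbf L}_{U(\mathfrak b)}k_1=k_1$. Inducing the length-two Chevalley–Eilenberg resolution shows that $k_1$ has projective dimension $\le2$ over $U$. Thus $J$ has projective dimension $\le4$, and $\operatorname{Ext}_U^g(J,J)=0$ for $g\ge5$.

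### The ghosts

Take the minimal Tate resolution of $J$, bigraded by degree in $x$ and $y$. The algebra $J$ has quadratic monomial relations, so it is Koszul [Fr]. A generator of bidegree $(a,b)$ therefore has homological degree $a+b-1$ (see [Av, §7]).

Let $N_{ab}$ be the number of such generators, including the antifields $x^+,y^+$. Comparing Hilbert series gives
$$\prod_{a,b}(1-x^ay^b)^{(-1)^{a+b}N_{ab}}=1-x^2-xy+x^2y=(1-x^2)\bigl(1-y\,v(x)\bigr),\tag{5}$$
where $v(x)=x/(1+x)$. Put $\lambda_b=\sum_a(-1)^{a+b}N_{ab}x^a$. Möbius inversion gives $\lambda_0=x^2$ and
$$\lambda_b=\frac1b\sum_{r\mid b}\mu(r)\,v(x^r)^{b/r}\qquad(b\ge1).$$
In particular, $x^{b+1}$ divides $\lambda_b$ for $b\ge2$.

The generators of bidegrees $(1,1)$ and $(2,0)$ are $x^+$ and $y^+$. Each other generator has a ghost of bidegree $(2-a,1-b)$ and ghost number $a+b-2$. One of these ghosts, $c$, has bidegree $(0,0)$ and corresponds to $\xi$.

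Write $X=x^{-1}$ and $Y=y^{-1}$. A ghost other than $c$ has bidegree $X^iY^j$ with $i\ge1$ and $j\ge0$, and has ghost number $i+j+1$. There are finitely many for each $i$. Their signed generating function is $\sum_jg_j(X)Y^j$, where
$$\begin{aligned}
g_0&=X-X^2+X^3-X^4+X^5-\cdots,\\
g_1&=X^{-2}\lambda_2(X)=-X+2X^2-2X^3+2X^4-3X^5+\cdots,\\
g_2&=X^{-2}\lambda_3(X)=-X^2+2X^3-3X^4+5X^5-\cdots.
\end{aligned}$$
At $y=1$ the product (5) equals $1-x$. Hence $\sum_b\lambda_b=x$, and so $\sum_jg_j=0$.

### A convenient master action

Let $\Theta$ act on bidegree $(a,b)$ by $a-2b$. Conjugate variables have opposite eigenvalues, so $\Theta=X_\rho$ for a quadratic element $\rho$. This element involves neither $c$ nor its antifield, and its weight-zero part represents $\pm\xi$.

We claim that the master action can be chosen homogeneous of bidegree $(2,1)$ and of the form $S=c\rho+S''$, with $S''$ independent of $c$. For any homogeneous $S'$ of this form,
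$$\partial_c\{S',S'\}=\pm2\,\Theta S'=0.$$
So in the induction of Proposition 3.4, started from such an $S'$, the obstructions are independent of $c$. The components not containing $c$ are $d$-stable, since $d'$ creates no ghost of ghost number 1. By Lemma 3.3 the corrections can be chosen homogeneous and independent of $c$. This proves the claim, and for this action
$$[\partial_c,s]=\pm\Theta.$$

By (3) and Theorem A, or the uniqueness theorem of [FK], the BRST cohomology is $H(\bar A)$ for this action.

### A nonzero Euler characteristic

Let $M\subset\bar A$ be the summand of bidegree $(-4,-2)$. It is finite-dimensional and lies in ghost numbers $\ge7$. Since $\Theta=0$ on $M$, the part $M_0$ not containing $c$ is a subcomplex, and there is an exact sequence
$$0\to M_0\to M\xrightarrow{\ \partial_c\ }M_0[-1]\to0.\tag{6}$$

Let $\sum_jZ_j(X)Y^j$ be the signed generating function of the monomials in the ghosts other than $c$. Then
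$$\begin{aligned}
Z_0&=\prod_{i\ge1}\frac{1-X^{2i}}{1-X^{2i-1}}=1+X+X^3+O(X^6),\\
Z_1&=Z_0\,g_1=-X+X^2-X^4+O(X^5),\\
Z_2&=Z_0\Bigl(g_2+\tfrac12\bigl(g_1(X)^2+g_1(X^2)\bigr)\Bigr)=Z_0\bigl(-X^2+2X^4-X^5+O(X^6)\bigr).
\end{aligned}$$
In particular $[X^5]Z_2=-1+2-1=0$. Also $\sum_jZ_j=1$, because $\sum_jg_j=0$.

The algebra $J$ has basis $x,1,y,y^2,\dots$. The Euler characteristic of $M_0$ is therefore
$$[X^5]Z_2+\sum_{j\ge2}[X^4]Z_j=[X^5]Z_2-[X^4]Z_1-[X^4]Z_0=0+1-0=1.$$

So $H(M_0)\ne0$. Let $g\ge7$ be the lowest degree in which it is nonzero. In the long exact sequence of (6), the kernel of $H^g(M_0)\to H^g(M)$ is the image of $H^{g-2}(M_0)=0$. Hence the BRST cohomology is nonzero in degree $g$. ∎

## References

[AKSZ] M. Alexandrov, M. Kontsevich, A. Schwarz, O. Zaboronsky, *The geometry of the master equation and topological quantum field theory*, Int. J. Mod. Phys. A 12 (1997).

[Av] L. Avramov, *Infinite free resolutions*, in Six Lectures on Commutative Algebra, Birkhäuser, 1998.

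[BBH] G. Barnich, F. Brandt, M. Henneaux, *Local BRST cohomology in gauge theories*, Phys. Rep. 338 (2000).

[BC] E. Boffo, M. Cederwall, *Classical BV cohomology of the N=1 spinning particle*, arXiv:2510.00655.

[BGMS] D. Bashkirov, G. Giachetta, L. Mangiarotti, G. Sardanashvily, *On necessary and sufficient conditions of the BV quantization of a generic Lagrangian field system*, arXiv:hep-th/0511014.

[DPP] G. di Brino, D. Pistalo, N. Poncin, *Model categorical Koszul–Tate resolution for algebras over differential operators*, arXiv:1505.07964.

[FH] J. Fisch, M. Henneaux, *Homological perturbation theory and the algebraic structure of the antifield-antibracket formalism for gauge theories*, Commun. Math. Phys. 128 (1990).

[FK] G. Felder, D. Kazhdan, *The classical master equation*, with an appendix by T. Schlank, arXiv:1212.1631.

[Fr] R. Fröberg, *Determination of a class of Poincaré series*, Math. Scand. 37 (1975).

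[G1] E. Getzler, *The Batalin–Vilkovisky cohomology of the spinning particle*, JHEP 06 (2016) 017.

[G2] E. Getzler, *The spinning particle with curved target*, Commun. Math. Phys. 352 (2017).

[G3] E. Getzler, *The Moyal cohomology of the N=1 spinning particle*, arXiv:2603.29046.

[H] M. Henneaux, *Spacetime locality of the BRST formalism*, Commun. Math. Phys. 140 (1991).

[P] F. Paugam, *Homotopical Poisson reduction of gauge theories*, arXiv:1106.4955.

[Ri] G. Rinehart, *Differential forms on general commutative algebras*, Trans. Amer. Math. Soc. 108 (1963).

[St] J. Stasheff, *Homological reduction of constrained Poisson algebras*, J. Differential Geom. 45 (1997).

[T] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957).
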